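\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{Intro}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Exe}[Def]{Example}
\newtheorem{Par}[Def]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\KMW}{\mathrm{K}^{MW}}
\newcommand{\eeta}{\boldsymbol{\eta}}
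\newcommand{\ql}{\widetilde{\ell}}
\newcommand{\fm}[1]{\langle #1\rangle}
\newcommand{\red}{/\!\!/}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Flat Pullbacks for Milnor-Witt Cycle Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feld's Milnor-Witt cycle complexes have pullbacks along smooth morphisms, whereas Rost's cycle complexes have pullbacks along all flat morphisms. We construct pullbacks along every flat morphism with Gorenstein fibres, on the level of complexes, for all coefficients, over an excellent base and in all characteristics. They are characterized by their formal properties, and homotopy invariance extends to them in a fibrewise form. We then show that the full analogue of Rost's theorem is false: a Milnor-Witt cycle module has pullbacks along all flat morphisms only if it is a Rost cycle module. For a given flat morphism to a smooth variety, we determine the obstruction.
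\end{abstract}

{\small\noindent\textbf{\textit{MSC---}} 14C17, 14C35, 11E81, 13H10}

\tableofcontents

\section{Introduction}

\subsection*{Historical approach}

A cycle module in the sense of Rost \cite{Rost} attaches to every scheme a complex, which generalizes the presentation of Chow groups by cycles and divisors. These complexes are covariant for proper morphisms and contravariant for flat ones. The flat pullback weights each generic point of a fibre by the length of its local ring.

Feld \cite{Fel20} built the quadratic counterpart of this theory. Milnor K-theory gives way to Milnor-Witt K-theory $\KMW$ \cite{Mor}, Chow groups give way to Chow-Witt groups, and all groups acquire twists. His main results are as follows.

\begin{Intro}[{Feld, \cite[Theorems 2 and 3]{Fel20}}]\label{I:Feld}
Over a perfect field, a Milnor-Witt cycle module $M$ defines complexes $C_*(X,M,\VV)$. They carry compatible pushforwards, boundary maps, multiplications by units and by $\eeta$, and pullbacks along essentially smooth morphisms. The pullback along a vector bundle is a quasi-isomorphism.
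\end{Intro}

On homology he also obtained Gysin maps for local complete intersection (lci) morphisms, and he announced general flat pullbacks as future work. The modules were later identified with the heart of the stable motivic homotopy category \cite{Fel21}. D\'eglise, Feld and Jin extended the theory to excellent bases \cite{DFJ22,DFJ25} and made the Gysin maps homotopy coherent \cite{DFJ26}. Flat pullbacks are postponed again in \cite{DFJ22}, and the August 2026 version of D\'eglise's notes \cite{Deg} records them as an open problem.

There are partial results for particular coefficients. For $M=\KMW$, Fasel defined pullbacks along flat morphisms between smooth schemes, using d\'evissage of forms on modules of finite length as a quadratic length (\cite{Fas08}, \cite[\S2.4]{Fas20}). D\'eglise \cite{Deg} proves formulas with multiplicities for $\KMW$ of arbitrary fields, and treats the morphism $\AAA^1_F\to\AAA^1_E$. When $2$ is invertible, coherent Witt groups have pullbacks along flat morphisms that preserve dualizing complexes \cite{Gil,CH}. Transfers along finite Gorenstein morphisms in hermitian K-theory and Milnor-Witt motivic cohomology are studied in \cite{HJNY}.

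\subsection*{Current and future work}

Call a morphism \emph{Gorenstein} if it is flat with Gorenstein fibres. Such a morphism $f$ has an invertible dualizing complex $\omega_f$, which takes the place of the tangent bundle. In the next two theorems the base is any excellent scheme with a dimension function. The schemes may be singular or non-reduced, and $2$ need not be invertible.

\begin{Intro}[see Sections \ref{S:pullback}, \ref{S:Gysin} and \ref{S:unique}]\label{I:main}
Let $M$ be a Milnor-Witt cycle module. There is exactly one way to attach to the Gorenstein morphisms $f:X\to Y$, of relative dimension $d$, morphisms of complexes
\[f^*:C_*(Y,M,\VV)\to C_{*+d}(X,M,-\omega_f+\VV),\]
natural in $\VV$, that extend the smooth pullbacks, are functorial, satisfy base change against pushforwards, and commute with multiplication by units. These maps are given by explicit quadratic multiplicities. They commute with $\eeta$ and with boundary maps, and they induce the Gysin map when $f$ is lci.
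\end{Intro}

\begin{Intro}[see Theorem \ref{homotopy}]
The pullback along a Gorenstein morphism $X\to Y$ is a quasi-isomorphism over every locally closed subscheme of $Y$ if and only if it is a quasi-isomorphism over every point of $Y$.
\end{Intro}

One would like to replace ``Gorenstein'' by ``flat'' in Theorem \ref{I:main}. This is impossible for every module that is not already covered by Rost's theory, whatever twist is used.

\begin{Intro}[see Theorem \ref{nogo}]\label{I:nogo}
Over a perfect field, the smooth pullbacks of $M$ extend to all flat morphisms if and only if $\eeta$ acts as zero on $M$. If it does not, they already fail to extend to a finite flat morphism of degree $3$ onto an affine space over a field, which is Gorenstein away from one point.
\end{Intro}

It remains to decide which individual flat morphisms have pullbacks. Theorem \ref{valuative} gives a necessary and sufficient condition on the multiplicities, which involves only $\KMW$, fields and discrete valuation rings. Over a smooth target the answer is simpler.

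\begin{Intro}[see Theorem \ref{smoothbase}]
Let $f:X\to Y$ be flat, with $Y$ smooth over a perfect field. Rost's pullback along $f$ has a quadratic refinement with twist $\tau$, for all $M$, if and only if the fundamental cycle of $X$ lifts to the corresponding twisted Chow-Witt group. For $X$ normal, this means that $K_{X/Y}-\tau$ is divisible by $2$ in the divisor class group.
\end{Intro}

We do not know a single obstruction class of this kind when $Y$ is singular.

A general module is not built from Witt groups and Milnor K-groups, so Theorem \ref{I:main} cannot be obtained by gluing pullbacks for these two theories. We use instead a ramification formula, valid for every module (Theorem \ref{ramification}). It reduces the identity $df^*=f^*d$ to a statement about lattices over one-dimensional Gorenstein rings.

\subsection*{Outline of the paper}

Section \ref{S:length} contains the commutative algebra of quadratic lengths. Section \ref{S:modules} lists the properties of cycle modules that we use, and Section \ref{S:ram} derives the ramification formula from them.

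We construct the pullback in Section \ref{S:pullback}. Sections \ref{S:homotopy} and \ref{S:Gysin} treat homotopy invariance and Gysin maps, and Section \ref{S:unique} proves uniqueness.

Sections \ref{S:flat} and \ref{S:Rost} concern flat morphisms that are not Gorenstein. Appendix \ref{S:app} collects the identifications of twists.

\section*{Notation}

We fix an excellent scheme $S$ of finite Krull dimension with a dimension function $\delta$. The setting of \cite{Fel20} is $S=\Spec k$, with $k$ perfect and $\delta=0$. Except in Section \ref{S:length}, all schemes, fields and discrete valuation rings (DVRs) are separated and essentially of finite type over $S$, that is, locally localizations of schemes of finite type. For a point $x$ above $s\in S$ we put $\delta(x)=\delta(s)+\operatorname{tr.deg}(\kappa(x)/\kappa(s))$.

A \emph{twist} is a graded line bundle. We write tensor products of twists additively and use the Koszul sign rule. An ordinary line bundle is a twist of degree $0$. A virtual bundle enters the complexes of \cite{Fel20} only through its graded determinant \cite[Appendix A]{Fel20}, so nothing is lost by this convention. For a Gorenstein morphism $f:X\to Y$, the twist $\omega_f=\omega_{X/Y}=f^!\OO_Y$ has degree the relative dimension, which we may assume to be constant.

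For a line $L$ over a field $E$, we write $\GW(E,L)$ for the Grothendieck group of nondegenerate symmetric bilinear forms with values in $L$. We write $h$ for the hyperbolic plane and put $\W(E,L)=\GW(E,L)/\ZZ h$. In every characteristic, the class of a metabolic form is a multiple of $h$, and an element of $\GW(E,L)$ is determined by its rank and its Witt class. Length is denoted by $\ell$ and the socle by $\soc$.

\section{Main Tool: Quadratic Lengths}\label{S:length}

The methods of this section are classical: isotropic reduction \cite{QSS} and dual lattices \cite[Chapter IV]{MH}, the latter used for Gorenstein rings by Pardon. We give proofs because we need them in all characteristics.

\begin{Par}{\sc Forms of finite length.}
Let $(A,\mm,F)$ be a noetherian local ring and $I$ an injective hull of $F$. A \emph{form} over $(A,I)$ is a module $N$ of finite length with a symmetric bilinear map $b:N\times N\to I$ inducing $N\simeq\Hom_A(N,I)$. By Matlis duality, a submodule $U$ satisfies $U^{\perp\perp}=U$ and $\ell(U)+\ell(U^\perp)=\ell(N)$.

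Call $U$ \emph{isotropic} if $U\subset U^\perp$. Then $N\red U=U^\perp/U$ is again a form. If $U$ is maximal isotropic, then $\mm$ kills $N\red U$. Otherwise the last nonzero module $\mm^n(N\red U)$, with $n\geq1$, would be isotropic.
\end{Par}

\begin{Def}
Choose an isotropic $U$ such that $\mm$ kills $N\red U$. The \emph{quadratic length} of $N$ is
\[\ql(N)=[N\red U]+\ell(U)\,h\ \in\GW(F,\soc I).\]
If $A$ is Artinian and Gorenstein, multiplication makes $A$ a form over $(A,A)$. Its quadratic length is the \emph{multiplicity} $m(A)\in\GW(F,\soc A)$.
\end{Def}

\begin{Lem}\label{length}
\begin{enumerate}
\item The element $\ql(N)$ does not depend on $U$. It is additive and has rank $\ell(N)$. For every isotropic $U$ one has $\ql(N)=\ql(N\red U)+\ell(U)h$.
\item Let $A'$ be a finite $A$-algebra, with maximal ideals $w$ and residue fields $F_w$. Let $(N,b)$ be a form over $A'$ with values in $I'=\Hom_A(A',I)$, and let $\ev:I'\to I$ be evaluation at $1$. Then
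\[\ql(N,\ev\circ b)=\sum_w\Tr_{F_w/F}\ql(N_w),\]
where $\Tr$ composes a form with values in $\soc I'_w=\Hom_F(F_w,\soc I)$ with $\ev$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $U,U'$ be two choices. The image of $U^\perp\cap U'^\perp$ in $(N\red U,b)\perp(N\red U',-b)$ is isotropic. Its length is
\[\ell(N)-\ell(U+U')-\ell(U\cap U')=\ell(N)-\ell(U)-\ell(U'),\]
which is half the total. So the two choices give the same Witt class, and both give rank $\ell(N)$. The last formula of (1) follows by enlarging $U$ to a maximal isotropic submodule.

In (2), an $A'$-submodule has the same orthogonal for $b$ and for $\ev\circ b$. A maximal isotropic $A'$-submodule therefore computes both sides.
\end{proof}

\begin{Exe}\label{G}
One has $m(F[t]/t^e)=e_\epsilon\otimes t^{e-1}$, where $e_\epsilon=\sum_{i=0}^{e-1}\fm{(-1)^i}$. For a complete intersection, $m(A)$ is a twisted version of the Eisenbud-Levine form \cite{EL}.

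Let $C$ be an Artinian Gorenstein local ring and $(N,b)$ a form over $(C,C)$. Let
\[G(N)=C\oplus N\oplus C\varepsilon\]
be the graded algebra, in degrees $0,1,2$, with $nn'=b(n,n')\varepsilon$. It is Gorenstein. If $C$ is a field, then $m(G(N))=h+[N]$.
\end{Exe}

\begin{Lem}\label{product}
Let $A\to A'$ be a flat local homomorphism of Artinian Gorenstein rings, with fibre $\bar A=A'\otimes_AF$. Then $m(A')=m(A)\,m(\bar A)$, through the isomorphism $\soc A\otimes_F\soc\bar A\simeq\soc A'$ given by multiplication.
\end{Lem}

\begin{proof}
The ranks agree. Let $U\subset A$ and $\bar U\subset\bar A$ be maximal isotropic ideals. The orthogonal of an ideal is its annihilator, and annihilators commute with flat extension. Hence $A'\red UA'$ is the tensor product form $(A\red U)\otimes_F\bar A$. Reducing it by $(A\red U)\otimes\bar U$ leaves $(A\red U)\otimes_F(\bar A\red\bar U)$. So the Witt classes agree.
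\end{proof}

\begin{Par}{\sc Lattices.}
Let $B$ be a one-dimensional Gorenstein local ring with residue field $F$, let $\pi$ be a nonzerodivisor in its maximal ideal, and let $\Lambda$ be an invertible $B$-module. The ring $Q=B[1/\pi]$ is Artinian, and $I=\Lambda_Q/\Lambda$ is an injective hull of $F$. Multiplication by $\pi$ identifies $\soc I$ with $\soc(\Lambda/\pi)$. A finitely generated torsion-free $B$-module $T$ is reflexive, and $\Ext^1_B(T,\Lambda)=0$.

Let $(P,b)$ be a form over $Q$ with values in $\Lambda_Q$. A \emph{lattice} is a finitely generated $B$-submodule $N$ that spans $P$ and is contained in
\[N^\vee=\{v\in P\mid b(v,N)\subset\Lambda\}\simeq\Hom_B(N,\Lambda).\]
Since $N^{\vee\vee}=N$, the quotient $N^\vee/N$ is a form over $(B,I)$. We define two Witt classes
\[s_1(P,b)=\ql(N^\vee/N),\qquad s_0(P,b)=s_1(P,\pi^{-1}b)\qquad\text{in }\W(F,\soc(\Lambda/\pi)).\]
If $B$ is a DVR with uniformizer $t$ and $\lambda$ generates $\Lambda$, then
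\begin{equation}\label{second}
s_1\fm{\lambda}=0,\qquad s_1\fm{t\lambda}=\fm{\pi\lambda/t}.
\end{equation}
\end{Par}

\begin{Lem}\label{lattice}
\begin{enumerate}
\item The classes $s_i(P)$ do not depend on the lattice, and $s_i(P)=s_i(P\red U)$ for every isotropic $Q$-submodule $U$.
\item Let $B'$ be a finite torsion-free $B$-algebra whose localizations $B'_w$ at maximal ideals are DVRs, and put $\Lambda'=\Hom_B(B',\Lambda)$. For a form $(P,b)$ over $B'[1/\pi]$ with values in $\Lambda'_Q$,
\[s_i(P,\ev\circ b)=\sum_w\Tr_{F_w/F}\,s_i(P_w),\]
where $s_i(P_w)$ is computed over $(B'_w,\Lambda'_w)$.
\end{enumerate}
\end{Lem}

\begin{proof}
It suffices to treat $s_1$. Two lattices contain a common one. For lattices $N'\subset N$, the form $N^\vee/N$ is the reduction of $N'^\vee/N'$ by $N/N'$. This proves independence.

Take $N$ maximal. Since $N+(N^\vee\cap U)$ is a lattice, we have $N^\vee\cap U=N\cap U$. For $v\in N^\vee$, the functional $b(v,-)$ on this module takes values in $\Lambda$. It extends to $N^\vee$, because the quotient is torsion-free. So it agrees on $U$ with $b(n,-)$ for some $n\in N$. Thus $N^\vee=N+(N^\vee\cap U^\perp)$.

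Let $\bar N$ be the image of $N\cap U^\perp$ in $P\red U$. A functional $\bar N\to\Lambda$ extends in the same way from $N\cap U^\perp$ to $N$, and the extension kills $N\cap U$. So $\bar N^\vee$ is the image of $N^\vee\cap U^\perp$. We obtain isometries
\[N^\vee/N\simeq(N^\vee\cap U^\perp)/(N\cap U^\perp)\simeq\bar N^\vee/\bar N,\]
which proves (1).

For (2), take a lattice stable under $B'$. It has the same dual for $b$ and for $\ev\circ b$. Moreover $\Lambda'_Q/\Lambda'=\Hom_B(B',I)$, since $\Ext^1_B(B',\Lambda)=0$. Now apply Lemma \ref{length}(2).
\end{proof}

\begin{Par}{\sc Branches.}\label{branches}
Suppose that $B$ is excellent, and let $B'$ be the normalization of $B_{\mathrm{red}}$. A \emph{branch} of $B$ is a maximal ideal $w$ of $B'$. It determines a DVR $\OO_w=B'_w$ with residue field $F_w$, a minimal prime $\xi(w)$ of $B$, and the valuation $e_w$ of $\pi$. Put $\Lambda_w=\Hom_B(B',B)_w$. Evaluation at $1$ identifies its generic fibre with $\soc B_{\xi(w)}$. Thus $m_w=m(B_{\xi(w)})$ has classes $s_i(m_w)$ over $(\OO_w,\Lambda_w)$.
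\end{Par}

\begin{Pro}\label{curve}
With this notation, $\sum_w[F_w:F]\,e_w\rk m_w=\ell(B/\pi)$, and
\[\sum_w\Tr_{F_w/F}s_0(m_w)=m(B/\pi),\qquad\sum_w\Tr_{F_w/F}s_1(m_w)=0\qquad\text{in }\W(F,\soc(B/\pi)).\]
\end{Pro}

\begin{proof}
The first formula is \cite[Lemma A.2.7 and Example A.3.1]{Ful}, and does not need the Gorenstein hypothesis.

Let $P=Q$, with the form $xy$ and $\Lambda=B$. The lattice $B$ is self-dual, so $s_1(P)=0$. For the form $xy/\pi$, the lattice $\pi B$ has dual $B$, so $s_0(P)=m(B/\pi)$. The reduction of $P$ by a maximal isotropic ideal is a form over $Q_{\mathrm{red}}=B'[1/\pi]$. Its component at a minimal prime $\xi$ has the Witt class of $m(B_\xi)$. Apply both parts of Lemma \ref{lattice}.
\end{proof}

\section{Milnor-Witt Cycle Modules}\label{S:modules}

We use the homological notation of \cite{DFJ22}. A module $M$ assigns a group $M(E,\VV)$ to each field $E$ and twist $\VV$ on $E$, functorially in $\VV$. Over a perfect field, this is the group written $M(E,\Omega_{E/k}+\VV)$ in \cite{Fel20}; see \ref{determinant} for the translation.

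We use only the properties below, and the reader may take them as the hypothesis on $M$. The labels in brackets are those of \cite[\S\S3--4]{Fel20}.

\begin{description}
\item[(M1)] A field extension $F/E$ gives a map $\res:M(E,\VV)\to M(F,-\omega_{F/E}+\VV)$. If it is finite, it also gives $\cores:M(F,\VV)\to M(E,\VV)$. Both are functorial [R1a, R1b].

\item[(M2)] Milnor-Witt K-theory acts on $M$, and $\res$ and $\cores$ are linear over that of the smaller field. In particular $\GW(E,L)$ sends $M(E,\VV)$ to $M(E,L+\VV)$. An automorphism $u\in E^\times$ of $\VV$ acts as $\fm u$. For $F/E$ finite and $a\in\GW(F,\omega_{F/E}+L)$, one has $\cores(a\cdot\res\rho)=\Tr_{F/E}(a)\cdot\rho$ [R2, R4a].

\item[(M3)] A DVR $\OO$ with fraction field $K$ and residue field $\kappa$ gives $\partial:M(K,\VV)\to M(\kappa,\VV)$, naturally in the twist $\VV$ on $\OO$. It commutes with $\eeta$. For $u\in\OO^\times$, it commutes with $\fm u$, and with $[u]$ up to the usual sign [R3e]. It commutes with $\res$ for extensions of DVRs of ramification index $1$ [R3a]. For a finite extension of $K$, one has $\partial\circ\cores=\sum_w\cores\circ\,\partial_w$ [R3b].

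\item[(M4)] If $\OO$ contains a field $E$ and has uniformizer $\pi$, then $\partial\circ\res_{K/E}=0$ and $\partial\circ[-\pi]\circ\res_{K/E}=\res_{\kappa/E}$ [R3c, R3d].

\item[(M5)] The groups $C_p(X,M,\VV)=\bigoplus_{\delta(x)=p}M(\kappa(x),\VV)$ form a complex [FD, C], with homology $A_p(X,M,\VV)$. The component of $d$ from $x$ to $y$ is $\sum_w\cores\circ\,\partial_w$, where $w$ runs over the points above $y$ in the normalization of $\overline{\{x\}}$.

\item[(M6)] For a twist $\VV$ on $E$, the sequence
\[0\to M(E,\omega_{E(t)/E}+\VV)\xrightarrow{\res}M(E(t),\VV)\xrightarrow{d}\bigoplus_{z\in\AAA^1_E\text{ closed}}M(\kappa(z),\VV)\to0\]
is exact, where $\omega_{E(t)/E}$ is given the basis $dt$ [H]. On $\PP^1_E$, the corestrictions to $E$ of the residues of an element add up to zero [RC].
\end{description}

The complex depends only on $X_{\mathrm{red}}$. The pushforward $g_*$ along a morphism $g$ is $\cores$ at the points with finite residue extension, and zero at the others. It is functorial. By (M3), it commutes with $d$ when $g$ is finite.

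\section{The Ramification Formula}\label{S:ram}

\begin{Par}{\sc Coefficients.}
Let $\OO\subset\OO'$ be an extension of DVRs of ramification index $e$, with fraction fields $K\subset K'$ and residue fields $\kappa\subset\kappa'$. Let $\pi$ be a uniformizer of $\OO$ and $\Lambda$ an invertible $\OO'$-module. Formula \eqref{socle} of the appendix, applied to $\OO'/\pi$, gives an isomorphism of twists on $\kappa'$:
\[\Lambda-\omega_{\OO'/\OO}\simeq\soc(\Lambda/\pi)-\omega_{\kappa'/\kappa}.\]

A \emph{pair of coefficients} for $a\in\GW(K',\Lambda)$ is a pair $\alpha,\beta\in\GW(\kappa',\soc(\Lambda/\pi))$ with Witt classes $s_0(a),s_1(a)$ and with $\rk\alpha+\rk\beta=e\rk a$. Such a pair exists, because \eqref{second} shows that the ranks have the right parity. It is unique up to adding a multiple of $(h,-h)$. This ambiguity is harmless below: since $h\fm\pi=h$, we have
\begin{equation}\label{hyp}
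h\cdot\partial\rho=h\cdot\partial(\fm\pi\rho).
\end{equation}
\end{Par}

\begin{The}\label{ramification}
Let $(\alpha,\beta)$ be a pair of coefficients for $a$. For every twist $\VV$ on $\OO$ and every $\rho\in M(K,\VV)$,
\[\partial'(a\cdot\res_{K'/K}\rho)=\alpha\cdot\res_{\kappa'/\kappa}\partial\rho+\beta\cdot\res_{\kappa'/\kappa}\partial(\fm\pi\rho).\]
\end{The}

\begin{proof}
Both sides are additive in $a$ and commute with multiplication of $a$ by $\fm u$, for $u\in\OO'^\times$. The statement depends on $\Lambda$ only up to isomorphism, so we may choose $\Lambda$ freely.

\emph{Step 1: $\OO'=\OO$.} Take $\Lambda=\OO$. It suffices to treat $a=1$ and $a=\fm\pi$. They have the coefficients $(1,0)$ and $(0,1)$, and the formula is a tautology.

\emph{Step 2: $\OO'$ is finite over $\OO$ and $\kappa'=\kappa$.} Take $\Lambda=\omega_{\OO'/\OO}=\Hom_\OO(\OO',\OO)$. By (M3) and (M2),
\[\partial'(a\cdot\res\rho)=\partial\cores(a\cdot\res\rho)=\partial(\Tr(a)\cdot\rho).\]
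The element $\Tr(a)$ has rank $e\rk a$, and $s_i(\Tr a)=s_i(a)$ by Lemma \ref{lattice}(2). So Step 1 applies.

\emph{Step 3: extensions of index $1$.} Let $\OO'\subset\OO''$ have index $1$. By \eqref{second}, coefficients for $a$ restrict to coefficients for its image $a''$ over $K''$. By (M3), the formula for $\OO\subset\OO''$ and $a''$ is obtained by applying $\res_{\kappa''/\kappa'}$ to the formula for $\OO\subset\OO'$ and $a$. The elements $\fm ua''$, with $u\in\OO''^\times$, generate $\GW(K'',\Lambda)$. Hence the theorem for $\OO\subset\OO'$ implies the theorem for $\OO\subset\OO''$. The converse holds if $\res_{\kappa''/\kappa'}$ is injective on $M$.

Next let $\OO\subset\OO_1\subset\OO'$, with $\OO\subset\OO_1$ of index $1$. Then $\pi$ is a uniformizer of $\OO_1$. Applying the theorem for $\OO_1\subset\OO'$ to $\res\rho$, and using (M3), gives the theorem for $\OO\subset\OO'$.

\emph{Step 4: the general case.} Write $\pi=ut^e$, with $t$ a uniformizer of $\OO'$. Put $\OO''=\OO'[x]_{(t)}$, where $x$ is a variable. Its residue field is $\kappa'(x)$. By (M6) and Step 3, it suffices to treat $\OO\subset\OO''$.

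Put $y=tx$ and $z=\pi/y^e=ux^{-e}$. The residue class of the unit $z$ is transcendental over $\kappa$. We therefore have extensions of DVRs
\[\OO\ \subset\ \OO_1=\OO[z]_{(\pi)}\ \subset\ \OO_2=\OO_1[y]\ \subset\ \OO''.\]
The middle one is defined by the Eisenstein equation $y^e=\pi/z$, so Step 2 applies to it. The outer ones have index $1$, and Step 3 concludes the proof.
\end{proof}

\section{The Flat Pullback and its Compatibilities}\label{S:pullback}

\begin{Def}
Let $f:X\to Y$ be Gorenstein of relative dimension $d$. For $y\in Y$ and a generic point $x$ of the fibre $X_y$, put $m_x=m(\OO_{X_y,x})$. By \eqref{socle}, this is an element of $\GW(\kappa(x),\omega_{\kappa(x)/\kappa(y)}-\omega_f)$. Define
\[f^*:C_p(Y,M,\VV)\to C_{p+d}(X,M,-\omega_f+\VV)\]
on $\rho\in M(\kappa(y),\VV)$ by
\begin{equation}\label{pullback}
f^*\rho=\sum_{x\text{ generic in }X_y}m_x\cdot\res_{\kappa(x)/\kappa(y)}\rho.
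\end{equation}
\end{Def}

If $f$ is essentially smooth, then $m_x=1$ and we recover the pullback of \cite[\S5]{Fel20}. The reductions below are modelled on \cite[\S4]{Rost}. The difference is that base change with multiplicities is an axiom for Rost, while here it has to be proved.

\begin{Pro}\label{functorial}
For Gorenstein morphisms $f:X\to Y$ and $g:Y\to Z$, one has $(gf)^*=f^*g^*$.
\end{Pro}

\begin{proof}
Let $x\mapsto y\mapsto z$. By flatness, $x$ is generic in $X_z$ if and only if $x$ is generic in $X_y$ and $y$ is generic in $Y_z$. In that case, $\OO_{Y_z,y}\to\OO_{X_z,x}$ is flat with fibre $\OO_{X_y,x}$. Apply Lemma \ref{product}, (M1) and (M2). The twists match by \ref{finite}.
\end{proof}

\begin{Lem}\label{normal}
If $Y$ is normal and $\rho$ is supported at a generic point $y$ of $Y$, then $df^*\rho=f^*d\rho$.
\end{Lem}

\begin{proof}
We compare the components at a point $x$ above $\overline{\{y\}}$ with $\delta(x)=\delta(y)+d-1$. We have
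\[\delta(x)=\delta(f(x))+d-\dim\OO_{X_{f(x)},x}.\]
This leaves two cases. In both, $B=\OO_{X,x}$ is a one-dimensional Gorenstein ring. Let $F$ be its residue field.

\emph{First case: $f(x)$ has codimension $1$ and $x$ is generic in its fibre.} The local ring $\OO$ of $f(x)$ is a DVR, with uniformizer $\pi$ and residue field $\kappa$. We use the notation of \ref{branches}. By \eqref{duality} we have $\Lambda_w=\omega_{\OO_w/\OO}-\omega_f$. Choose coefficients $(\alpha_w,\beta_w)$ for $m_w$. By Theorem \ref{ramification} and (M2),
\begin{equation}\label{component}
(df^*\rho)_x=\sum_w\cores_{F_w/F}\partial_w(m_w\cdot\res\rho)=\alpha\cdot\res_{F/\kappa}\partial\rho+\beta\cdot\res_{F/\kappa}\partial(\fm\pi\rho),
\end{equation}
where $\alpha=\sum_w\Tr\alpha_w$ and $\beta=\sum_w\Tr\beta_w$. By Proposition \ref{curve}, the pairs $(\alpha,\beta)$ and $(m(B/\pi),0)$ have the same Witt classes and the same total rank. So they differ by a multiple of $(h,-h)$. By \eqref{hyp}, the right side of \eqref{component} equals $m(B/\pi)\cdot\res\partial\rho=(f^*d\rho)_x$.

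\emph{Second case: $f(x)=y$ and $x$ has codimension $1$ in $X_y$.} We must show that $(df^*\rho)_x=0$. Put $E=\kappa(y)$ and choose a nonzerodivisor $\pi$ in the maximal ideal of $B$. Then $\Spec B\to\Spec E[\pi]_{(\pi)}$ is Gorenstein. By Proposition \ref{functorial} and the first case,
\[(df^*\rho)_x=m(B/\pi)\cdot\res_{F/E}\partial(\res_{E(\pi)/E}\rho).\]
This vanishes by (M4).
\end{proof}

\begin{Pro}[Base change]\label{basechange}
Let $f:X\to Y$ be Gorenstein and let $g:Y'\to Y$ be any morphism. Let $f':X'\to Y'$ and $g':X'\to X$ be the projections of $X'=X\times_YY'$. Then $f^*g_*=g'_*f'^*$.
\end{Pro}

\begin{proof}
Consider an element $\sigma$ supported at $y'\in Y'$, and put $y=g(y')$. A generic point $x'$ of $X'_{y'}$ lies over a generic point $x$ of $X_y$. The extensions $\kappa(x')/\kappa(x)$ and $\kappa(y')/\kappa(y)$ have the same transcendence degree. If it is positive, both sides vanish on $\sigma$.

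We may therefore assume that $g$ comes from a finite field extension $F/E$, and that $X=\Spec A$ is Artinian and local. By functoriality of pushforwards, we may also assume that $F/E$ is simple. Identify $\Spec F$ with a closed point of $\AAA^1_E$.

By (M6), there is $\gamma\in M(E(t),\VV)$ whose boundary on $\PP^1_E$ is $\sigma+\sigma_\infty$, where $\sigma_\infty=-g_*\sigma$ is placed at infinity. Apply Lemma \ref{normal} to $\PP^1_A\to\PP^1_E$. It shows that $f'^*\sigma+f^*\sigma_\infty$ is a boundary on $\PP^1_A$. The complex of $\PP^1_A$ is that of the projective line over the residue field of $A$, and the twist comes from this field. The last assertion of (M6) now gives $g'_*f'^*\sigma-f^*g_*\sigma=0$.
\end{proof}

Taking $X=\Spec L$, $Y=\Spec E$ and $Y'=\Spec F$ to be spectra of fields, we obtain \cite[Claim 3.10]{Fel20}, with the multiplicities $m((F\otimes_EL)_p)$.

\begin{The}\label{chain}
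For every Gorenstein morphism $f$, the map $f^*$ is a morphism of complexes. It commutes with boundary maps, with $\eeta$ and with multiplication by units, under the same identifications of twists as in the smooth case.
\end{The}

\begin{proof}
Let $\rho$ be supported at $y\in Y$, and let $g:Y'\to Y$ be the normalization of $\overline{\{y\}}$. Then $\rho=g_*\rho'$, with $\rho'$ supported at the generic point. The morphisms $g$ and $g'$ are finite, so their pushforwards commute with $d$. By Proposition \ref{basechange} and Lemma \ref{normal},
\[df^*\rho=g'_*\,df'^*\rho'=g'_*f'^*d\rho'=f^*g_*d\rho'=f^*d\rho.\]

For $Z\subset Y$ closed, the boundary map is the component of $d$ from $Y\setminus Z$ to $Z$. As $f^*$ respects fibres, it commutes with this component. The last assertions follow from (M2), because $m_x$ is central in Milnor-Witt K-theory.
\end{proof}

\section{Homotopy Invariance}\label{S:homotopy}

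\begin{The}\label{homotopy}
Let $f:X\to Y$ be Gorenstein and let $\VV$ be a twist on $Y$. The following are equivalent.
\begin{enumerate}
\item The pullback along $X\times_YZ\to Z$ is a quasi-isomorphism for every locally closed $Z\subset Y$.
\item The pullback along $X_y\to\Spec\kappa(y)$ is a quasi-isomorphism for every $y\in Y$.
\end{enumerate}
\end{The}

\begin{proof}
The map in (2) is the filtered colimit of the maps in (1) for the nonempty open subsets $Z$ of $\overline{\{y\}}$. So (1) implies (2).

Conversely, filter the complexes of $Z$ and $X\times_YZ$ by the value of $\delta$ at the image in $Y$. These are finite filtrations by subcomplexes. By Theorem \ref{chain}, the pullback is a morphism of filtered complexes. On the $q$-th graded piece it is the sum of the maps in (2) for the points $y\in Z$ with $\delta(y)=q$.
\end{proof}

\begin{Cor}
Let $f$ be flat. Suppose that each fibre $X_y$ is a product of curves $\Spec\kappa(y)[\Gamma]$, where the $\Gamma\subset\mathbb N$ are symmetric numerical semigroups. Then $f^*$ is a quasi-isomorphism.
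\end{Cor}

The semigroup $\Gamma=\mathbb N$ gives affine spaces, so this contains the last assertion of Theorem \ref{I:Feld}. The semigroup generated by $5,6,7,8$ gives fibres that are not lci.

\begin{proof}
The curves are Gorenstein \cite{Kunz}, so we may assume that $Y$ is a point. The case of affine space follows by induction from (M6) and the theorem.

In general, the normalization $\nu:\AAA^d\to X$ is bijective and preserves residue fields. Hence $\nu_*$ is an isomorphism of complexes. The dualizing module of each factor is generated by $t^{-c}dt$, where the conductor $c$ is twice the number of gaps of $\Gamma$. As $t^{-c}$ is a square, $f^*$ is the pullback to $\AAA^d$ followed by $\nu_*$.
\end{proof}

\section{Gysin Morphisms}\label{S:Gysin}

\begin{Par}{\sc Deformation to the normal bundle.}\label{deformation}
For a scheme with a function $t$, put $\spe=\partial\circ[-t]$, where $\partial$ is the boundary map from $\{t\neq0\}$ to $\{t=0\}$. Write $\pr:X\times\GG\to X$ for the projection. On $X\times\AAA^1$ we have $\spe\circ\pr^*=\mathrm{id}$, by (M4).

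Let $i:Z\to X$ be a regular closed immersion with normal bundle $\nu:N\to Z$. Its deformation space $D$ is the union of $X\times\GG$ and the divisor $N=\{t=0\}$. On $D$ we get a map
\[J=\spe\circ\pr^*:C_*(X,M,\VV)\to C_*(N,M,\VV).\]
The Gysin map is $i^*=(\nu^*)^{-1}J$ on homology, where one uses the isomorphism $\omega_\nu+\omega_i\simeq0$.\footnote{We use $[-t]$, as in rule R3d. With $[t]$, as in \cite[\S10]{Fel20}, a power of $\fm{-1}$ has to be absorbed in the identification of twists, already for smooth morphisms.}
\end{Par}

\begin{Pro}\label{gysin}
Let $p:X\to Y$ be Gorenstein and let $i:Z\to X$ be a regular closed immersion such that $pi$ is flat. Then $pi$ is Gorenstein, and $i^*p^*=(pi)^*$ on homology. In particular, taking $p$ smooth, the pullback along a flat lci morphism induces its Gysin map.
\end{Pro}

\begin{proof}
We follow \cite[Lemma 11.4]{Rost}. By flatness, the fibres of $pi$ are regularly immersed in those of $p$, so they are Gorenstein. The morphism $q:D\to Y\times\AAA^1$ is $p\times\GG$ over $t\neq0$, and it is $q_0=pi\nu$ over $t=0$. Since $t$ is a nonzerodivisor, $q$ is flat by the local criterion. Hence it is Gorenstein.

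Over $t\ne0$ we have $\omega_q=\omega_p$. After multiplication by a power of $t$, this isomorphism extends to $D$ and induces $\omega_\nu+\omega_i\simeq0$ on $N$. Indeed, $i$ is locally a Tor-independent base change of the origin in an affine space, where $D$ has the coordinates $t$ and $x_j/t$. The power of $t$ does not affect $\spe$, because $\fm t[-t]=[-t]$. By Proposition \ref{functorial} and Theorem \ref{chain},
\[Jp^*=\spe\circ q^*\circ\pr^*=q_0^*\circ\spe\circ\pr^*=q_0^*=\nu^*(pi)^*.\qedhere\]
\end{proof}

\section{Uniqueness}\label{S:unique}

A Gorenstein algebra need not be smoothable, so specialization from the smooth case does not suffice to determine the pullback. We also use degenerations to the algebras $G(N)$ of Example \ref{G}. This idea comes from \cite{HJNY}; we apply it to algebras that need not be flat over the ring in which their form takes values.

\begin{The}
Suppose given, for all Gorenstein $f$, morphisms of complexes $f^\natural$ with the same source and target as $f^*$, natural in the twist. Assume that they agree with $f^*$ for essentially smooth $f$, are functorial, satisfy base change along closed immersions, and commute with multiplication by units. Then $f^\natural=f^*$.
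\end{The}

\begin{proof}
Put $\Delta_f=f^\natural-f^*$. It is a morphism of complexes.

\emph{Step 1: reduction to finite algebras.} Let $\rho$ be supported at $y$. By base change, $f^\natural\rho$ is supported above $\overline{\{y\}}$. For reasons of degree, it is then supported at the generic points $x$ of $X_y$. By functoriality for localizations, its component at $x$ is computed by the morphism $\Spec\OO_{X_y,x}\to\Spec\kappa(y)$.

It thus suffices to show that $\Delta$ vanishes for an Artinian Gorenstein local algebra $A$ over a field $E$. Lift a transcendence basis of the residue field to $A$. This makes $A$ finite over a purely transcendental extension of $E$. By functoriality, we may assume that $A$ is finite over $E$.

\emph{Step 2: complete intersections.} Let $A=E[x_1,\dots,x_n]_\mm/(g_1,\dots,g_n)$. Let $f$ be the restriction of
\[\AAA_E^{n+1}\to\AAA_E^{n+1},\qquad(x,t)\mapsto(g(x)+tx,\,t),\]
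to its quasi-finite locus. It is flat and lci, and $\Spec A$ is a component of its fibre over the origin. Its Jacobian determinant is monic in $t$, so $f$ is generically \'etale. Thus $\Delta_f$ vanishes at the generic point $y_0$.

Let $y_0,\dots,y_{n+1}$ be the generic points of a full flag of coordinate subspaces. By (M6), every element at $y_{j+1}$ is the residue of an element at $y_j$. The map $\Delta_f$ commutes with $d$ and respects fibres. So it vanishes at every $y_j$, by induction, and in particular at the origin.

\emph{Step 3: oriented algebras.} For general $A$, with residue field $F$, choose a surjection $C\to A$ from a finite local complete intersection $E$-algebra. An \emph{oriented algebra} is a finite $C$-algebra $R$ with a $C$-linear map $\varphi:R\to C$ such that $\varphi(xy)$ is a form over $(C,C)$. Such an algebra is Gorenstein, and $\varphi$ identifies $\omega_{R/E}$ with the pullback of $\omega_{C/E}$. The algebras $A$ and $F$ admit orientations, since they are Gorenstein. The algebra $G(N)$ is oriented by the coefficient of $\varepsilon$.

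Compose $\Delta$ for $R/E$ with the pushforward to $\Spec C$. This gives a map
\[\theta(R):M(E,\VV)\to M(F,-\omega_{C/E}+\VV).\]
It is additive for products of oriented algebras, and it vanishes on complete intersections by Step 2. We have to show that $\theta(A)=0$.

A \emph{family} is a finite $C[t]$-algebra $\mathcal R$, flat over $E[t]$, with a functional to $C[t]$ inducing $\mathcal R\simeq\Hom_{C[t]}(\mathcal R,C[t])$. This last condition can be checked on fibres, since the right side is isomorphic to $\Hom_{E[t]}(\mathcal R,E[t])$. We claim that the fibres at $t=0$ and $t=1$ have the same $\theta$.

Let $T$ be $\Delta$ for $\Spec\mathcal R\to\AAA^1_E$, followed by the pushforward to $\AAA^1_C$. For $\rho\in M(E,\VV)$, the chain $T(\res_{E(t)/E}\rho)$ is a cycle. By (M6) it equals $\res_{F(t)/F}\sigma$ for some $\sigma$. For $a\in E$, the operator $\partial_a\circ[a-t]$ commutes with $T$. Applying it and using (M4) gives $\theta(\mathcal R_a)(\rho)=\sigma$. This proves the claim.

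\emph{Step 4: $\theta(R)=\theta(G(R))$, where on the right $R$ is viewed as a form.} Orient $R'=R\times C[\varepsilon]/\varepsilon^2$ by
\[\varphi'(r,c+c'\varepsilon)=\varphi(r)-c\varphi(1)+c'.\]
The second factor is a complete intersection, so $\theta(R')=\theta(R)$. The elements $1$ and $\varepsilon$ of $R'$ span a hyperbolic plane over $C$. Its orthogonal complement $N$ is isometric to $\varepsilon^\perp/C\varepsilon=R$. Consider the subalgebra
\[\mathcal R=C[t]\oplus N[t]\,t\oplus C[t]\,\varepsilon t^2\subset R'[t],\]
with the functional $t^{-2}\varphi'$. Its form is the constant sum of $N$ and a hyperbolic plane, so it is a family. Its fibres at $1$ and $0$ are $R'$ and $G(N)$.

\emph{Step 5: degeneration of the form.} Let $U$ be a maximal isotropic ideal of $A$. For $i\geq0$ put $N_{-1-i}=\mm_C^iU$ and $N_i=N_{-1-i}^\perp$. This is an increasing filtration of $A$ with $N_i^\perp=N_{-1-i}$ for all $i$. The associated graded module $\bar N$ is thus a form, and $\mm_C$ kills it.

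The Rees module $\mathcal N=\bigoplus_iN_it^i$ is flat over $E[t]$ and carries a bilinear form with values in $C[t]$. It is the constant form $A$ over $t\ne0$, and it is $\bar N$ at $t=0$. Hence $G(\mathcal N\perp F[t])$ is a family. The $F$-form $\bar N\perp F$ is not alternating, so it is diagonalizable, even in characteristic $2$. It is therefore the form of an oriented algebra $F^n$. Since $F$ is a complete intersection over $E$, we conclude that
\[\theta(A)=\theta(A\times F)=\theta(G(A\perp F))=\theta(G(\bar N\perp F))=\theta(F^n)=0.\qedhere\]
\end{proof}

This completes the proof of Theorem \ref{I:main}.

\section{Arbitrary Flat Morphisms}\label{S:flat}

From now on $S=\Spec k$, with $k$ perfect. Let $f:X\to Y$ be flat of relative dimension $d$, meaning that the generic points of its fibres have transcendence degree $d$. Let $\tau$ be a twist of degree $d$ on $X$.

\begin{Par}{\sc Systems of multiplicities.}
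A \emph{system of multiplicities} for $(f,\tau)$ assigns, to each field $E$ over $Y$ and each generic point $x$ of $X_E$, an element
\[m_x\in\GW(\kappa(x),\omega_{\kappa(x)/E}-\tau)\qquad\text{of rank }\ell(\OO_{X_E,x}),\]
compatibly with isomorphisms of fields over $Y$. Formula \eqref{pullback} then defines graded maps, still written $f^*$, for every $M$ and every base change of $f$. The following criterion is in the spirit of the relative cycles of Suslin and Voevodsky \cite{SV}.
\end{Par}

\begin{The}\label{valuative}
For a system of multiplicities, the following are equivalent.
\begin{enumerate}
\item The maps $f^*$ are morphisms of complexes for every $M$ and every base change.
\item One has $df^*\rho=f^*d\rho$ when $M=\KMW$, the new base is the spectrum of a field or of a DVR, and $\rho$ lies in $\GW$ of its generic point.
\end{enumerate}
When they hold, so does the formula of Proposition \ref{basechange}.
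\end{The}

\begin{proof}
Assume (2). The proofs of Proposition \ref{basechange} and Theorem \ref{chain} use the Gorenstein hypothesis only through Lemma \ref{normal}. So it suffices to prove that lemma for all base changes of $f$.

In its first case, formula \eqref{component} remains valid with $\Lambda_w=\omega_{\OO_w/\OO}-\tau$. Hence
\[(df^*\rho-f^*d\rho)_x=\alpha'\cdot\res\partial\rho+\beta\cdot\res\partial(\fm\pi\rho),\]
where $\alpha'=\alpha-m_x$ and $\beta$ do not depend on $M$ or $\rho$. The first formula of Proposition \ref{curve} gives $\rk\alpha'+\rk\beta=0$. Take $M=\KMW$, with $\rho=1$ and then $\rho=\fm\pi$. We get $\beta\eeta=\alpha'\eeta=0$. The kernel of $\eeta$ on $\GW$ is $\ZZ h$ \cite[Lemma 3.10]{Mor}. So $(\alpha',\beta)$ is a multiple of $(h,-h)$, and the expression vanishes for all $M$ by \eqref{hyp}.

In the second case, choose a parameter $\pi$ of $B$. Apply Theorem \ref{ramification} to the extensions $E[\pi]_{(\pi)}\subset\OO_w$ and to $\rho'=\res_{E(\pi)/E}\rho$. Since $\partial\rho'=0$, we find $(df^*\rho)_x=\beta\cdot\res\partial(\fm\pi\rho')$, with $\beta$ independent of $M$ and $\rho$. The case $M=\KMW$, $\rho=1$ shows that $\beta\in\ZZ h$. We conclude again by \eqref{hyp}.
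\end{proof}

\begin{Exe}
Suppose that $f$ is Gorenstein on an open subset $U$ containing all points of codimension at most $1$ in their fibres. Suppose also that $\omega_{U/Y}\simeq\tau+2L$ for a line bundle $L$ on $U$. Squares act trivially on twists, so the multiplicities of $U\to Y$ form a system for $(f,\tau)$. It satisfies (1), because all components of $df^*-f^*d$ lie above $U$.
\end{Exe}

\begin{Par}{\sc Smooth targets.}
Suppose that $Y$ is essentially smooth and connected, with function field $K$. At each generic point $\xi$ of $X$, choose $\mu_\xi\in\GW(\kappa(\xi),\omega_{\kappa(\xi)/K}-\tau)$ of rank $\ell(\OO_{X,\xi})$. These elements form a chain
\[\mu\in C_n(X,\KMW,-\tau-\omega_{Y/k}),\qquad n=\delta(Y)+d,\]
which lifts the fundamental cycle of $X$. As $n$ is the top degree, the cycles in this group form a twisted Chow-Witt group of $X$.

A \emph{pullback with generic multiplicities $\mu$} is a morphism of complexes $C_*(Y,M,\VV)\to C_{*+d}(X,M,-\tau+\VV)$ that respects fibres and sends $\rho\in M(K,\VV)$ to $\sum_\xi\mu_\xi\cdot\res\rho$. There is at most one. Indeed, every point of $Y$ is reached from the generic point by a chain of essentially smooth DVRs, whose residues are surjective by \cite[Theorem 8.1]{Fel20}. In particular, for a Rost cycle module it is Rost's flat pullback.
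\end{Par}

\begin{The}\label{smoothbase}
A pullback with generic multiplicities $\mu$ exists for all $M$ and $\VV$ if and only if $d\mu=0$. If $X$ is normal, there is such a $\mu$ if and only if the line bundle $\omega_f-\tau$ on the smooth locus of $X$ is a square.
\end{The}

\begin{proof}
For $M=\KMW$, such a pullback sends the cycle $1\in\GW(K)$ to $\mu$. So the condition is necessary.

Assume that $d\mu=0$. The smooth pullbacks of $\mu$ to the schemes $X\times_k\Spec E$ are cycles. They form a system of multiplicities for $X\to\Spec k$, which thus satisfies condition (2) of Theorem \ref{valuative} over fields. Over a DVR, the remaining components lie above the generic points $\xi$ of $X$. There the map is a smooth pullback followed by multiplication by $\mu_\xi$, so the condition holds too. By base change to $Y$, we obtain a morphism of complexes
\[c:C_*(Y,M,\VV)\to C_{*+n}(X\times_kY,M,-\tau-\omega_{Y/k}+\VV).\]

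The graph $\gamma:X\to X\times_kY$ is a regular closed immersion. Let $\nu:N\to X$ be its normal bundle, which has rank $\delta(Y)$, and let $J$ be as in \ref{deformation}. The map $Jc$ commutes with $d$ up to a constant factor $\pm\fm{\pm1}$ \cite[Proposition 6.6]{Fel20}. We remove this factor by rescaling in each degree.

Filter all complexes by the value of $\delta$ at the image in $Y$, using the second projection for $X\times_kY$ and the deformation space. Both $Jc$ and $\nu^*$ respect the filtrations. On the first pages of the spectral sequences, $\nu^*$ is an isomorphism by Section \ref{S:homotopy}. We obtain maps
\[M(\kappa(y),\VV)\to A_{\delta(y)+d}(X_y,M,-\tau+\VV)\]
that commute with the first differentials. The groups on the right consist of cycles of top degree in the fibres. Together they form a subcomplex of $C_*(X,M,-\tau+\VV)$, whose differential is that first differential. This gives a morphism of complexes that respects fibres.

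To compute its component at $\xi$, we may replace $Y$ by $\Spec K$ and $X$ by $\Spec\kappa(\xi)$. Indeed, $\gamma$ is a section of an essentially smooth morphism, so its deformation space commutes with base change in $X$. Then $c=\mu_\xi\cdot\pr_2^*$, and $\gamma^*\pr_2^*=\res$ by Proposition \ref{gysin}. So the component is $\mu_\xi\cdot\res$, after a last rescaling by a constant $\pm\fm{\pm1}$ if necessary.

Finally let $X$ be normal. If $\omega_f-\tau=2L$ and $u$ is a nonzero rational section of $L$, then $\mu=\fm{u^2}$ is a cycle. Conversely, let $\mu$ be a cycle of rank $1$. Its determinant is a rational section of $\omega_f-\tau$, defined up to squares. By \eqref{second}, its order along a prime divisor has the parity of the rank of the residue of $\mu$. So its divisor is even.
\end{proof}

\section{MW-Cycle Modules versus Rost Cycle Modules}\label{S:Rost}

\begin{Par}{\sc A triple cover.}
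Let $E$ be a field. In $E[a_0,a_1,b_0,b_1,b_2]$, give the $a_i$ weight $1$ and the $b_j$ weight $-1$. Let $X_E=\Spec E[a_ib_j]$ be the spectrum of the subring of weight $0$. It is the affine cone over the Segre embedding of $\PP^1\times\PP^2$. It is normal and Cohen-Macaulay, it is smooth away from the vertex, and its Picard group is zero.

View $a$ as a linear and $b$ as a quadratic binary form. Their product defines a morphism
\[f_E:X_E\to\AAA^4_E\]
to the space of binary cubics. It is a linear projection whose fibre over $0$ is supported at the vertex. So it is finite, hence flat, and its degree is the degree $3$ of the Segre variety. It is \'etale above the separable cubics and Gorenstein away from the vertex.
\end{Par}

\begin{The}\label{nogo}
For a Milnor-Witt cycle module $M$ over $k$, the following are equivalent.
\begin{enumerate}
\item The element $\eeta$ acts as zero, that is, $M$ comes from a Rost cycle module.
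\item Every flat morphism $f:X\to Y$ of relative dimension $d$ admits a twist $\tau$ and, for all $\VV$, morphisms of complexes
\[C_*(Y,M,\VV)\to C_{*+d}(X,M,-\tau+\VV)\]
with the following property. At each generic point of $X$ where $f$ is smooth, they agree with the smooth pullback, for some isomorphism $\tau\simeq\omega_f$ at that point.
\item The assertion in (2) holds for the morphisms $f_E$, for all fields $E$.
\end{enumerate}
\end{The}

\begin{proof}
If $\eeta$ acts as zero, then $M$ comes from a Rost cycle module with the same complexes. This is shown in \cite[\S12]{Fel20} subject to Claim 3.10 there, which follows from Proposition \ref{basechange}. Rost's flat pullback \cite[3.5 and Proposition 4.6]{Rost} then gives (2). Clearly (2) implies (3).

Assume (3), and let $\rho\in M(E,\VV)$. Put $X=X_E$. The line bundle underlying $\tau$ is trivial. So the isomorphism in (2) amounts to a nonzero rational $4$-form $u$ on $X$. The pullback of $\rho$ to $\AAA^4_E$ is a cycle. Hence $\fm u\cdot\res_{E(X)/E}\rho$ is a cycle on $X$.

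\emph{Step 1: a divisor of odd degree.} The open subset $\{a\neq0,\ b\neq0\}$ of $\AAA^5_E$ is a $\GG$-torsor over the smooth locus of $X$, and its complement has codimension $2$. The prime divisors of $X$ therefore correspond to the irreducible polynomials that are homogeneous for the weight. Write
\[u\wedge\frac{da_0}{a_0}=H\,da_0\wedge da_1\wedge db_0\wedge db_1\wedge db_2.\]
The divisor of $H$ is the pullback of the divisor of $u$. The left side has weight $0$ and the volume form has weight $-1$, so $H$ has weight $1$. Some irreducible polynomial $P$ of odd weight thus occurs in $H$ with odd exponent. The degree and the weight of a monomial have the same parity. So $P$ has odd degree $n$.

\emph{Step 2: the residue.} Let $D\subset X$ be the divisor corresponding to $P$, and let $\pi$ be a uniformizer along $D$. The form $u$ has odd order along $D$. Up to a square, it is $-\pi$ times a local generator of $\omega_{X/E}$. Since $\fm{-\pi}=1+\eeta[-\pi]$, the vanishing of the residue along $D$ means, by (M3) and (M4), that
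\[\res_{E(D)/E}(\eeta\rho)=0.\]
Hence $\eeta\rho$ also vanishes over the function field of the hypersurface $P=0$, which contains $E(D)$.

\emph{Step 3: descent.} We use Scharlau's transfer argument for extensions of odd degree. Rename the variables $x_1,\dots,x_5$, and let $E'=E(c_1,\dots,c_4)$ be purely transcendental. After the substitution $x_i\mapsto x_i+c_ix_5$, for $i\leq4$, the polynomial $P$ is irreducible over $E'$ and has degree $n$ in $x_5$. Its function field $F$ over $E'$ is therefore a simple extension of degree $n$ of $E''=E'(x_1,\dots,x_4)$.

Let $\lambda\in\omega_{F/E''}$ be the coefficient of $x_5^{n-1}$ in the basis $1,\dots,x_5^{n-1}$. For the form $\lambda(xy)$, the first $(n-1)/2$ basis vectors span an isotropic subspace, and the reduction is $\fm1$. So $\Tr\fm\lambda=1+\frac{n-1}2h$. As $h\eeta=0$, property (M2) gives
\[\res_{E''/E}(\eeta\rho)=\cores_{F/E''}\big(\fm\lambda\cdot\res_{F/E}(\eeta\rho)\big)=0.\]
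The extension $E''/E$ is purely transcendental, so $\eeta\rho=0$ by (M6).
\end{proof}

\appendix
\section{Dualizing Twists}\label{S:app}

We recall what we need from Grothendieck duality \cite{Har,Con}. See \cite{Nay} for morphisms essentially of finite type.

\begin{Par}{\sc Gorenstein morphisms.}
These are stable under composition and base change. They include field extensions and extensions of DVRs. The twist $\omega_f$ commutes with base change and with localization on the source, and there are associative isomorphisms $\omega_{gf}\simeq\omega_f+f^*\omega_g$ compatible with both.
\end{Par}

\begin{Par}{\sc Finite morphisms.}\label{finite}
Let $R$ be a field or a DVR. Let $B\to B'$ be a finite homomorphism of Gorenstein $R$-algebras of the same relative dimension. Duality for finite morphisms gives
\begin{equation}\label{duality}
\omega_{B'/R}\simeq\Hom_B(B',B)+\omega_{B/R}.
\end{equation}
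This is transitive in $B'$. It commutes with localization and with reduction modulo a uniformizer of $R$. For an Artinian Gorenstein local algebra $A$ over a field $E$, with residue field $F$, it reads
\begin{equation}\label{socle}
\omega_{F/E}\simeq\soc A+\omega_{A/E}.
\end{equation}
In the situation of Lemma \ref{product}, the isomorphism \eqref{socle} for $A'/E$ is the sum of those for $A/E$ and $\bar A/F$. This is flat base change for $\Spec F\to\Spec A$. The lines $\Hom_B(B',B)$ and $\soc A$ have degree $0$, so moving them introduces no sign.
\end{Par}

\begin{Par}{\sc Determinants.}\label{determinant}
For an essentially lci morphism $f$, the graded determinant of the cotangent complex is isomorphic to $f^!\OO$, compatibly with composition, localization and Tor-independent base change. For fields over a perfect field $k$, it follows that $\omega_{F/E}$ is the determinant of $\Omega_{F/k}-\Omega_{E/k}$. This translates the axioms of \cite{Fel20} into those of Section \ref{S:modules}.

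Signs matter here, because $\fm{-1}\neq1$, and the references differ on them. We normalize the isomorphism as follows. It is the canonical one for \'etale morphisms. For $\AAA^n$ it is the $n$-th power of the one for $\AAA^1$, and for the zero section of $\AAA^n$ it is the inverse of that power. Locally, a smooth morphism is \'etale over an affine space, and a regular immersion is a base change of a zero section. So the compatibilities hold with the Koszul rule and no further sign.
\end{Par}

\begin{Par}{\sc Transfers.}
For a finite extension $F/E$ we have $\omega_{F/E}=\Hom_E(F,E)$. The transfer $\GW(F,\omega_{F/E}+L)\to\GW(E,L)$ of Milnor-Witt K-theory composes a form with evaluation at $1$. This comparison is proved in \cite{Deg}, in all characteristics. Thus the map $\Tr$ in (M2) is the one of Lemma \ref{length}.
\end{Par}

\end{document}
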